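\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\amcm}{\mathcal{AM}\text{-}\mathcal{CM}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[First passage locations and a half-plane inequality]{First passage locations for diagonal random walks and a half-plane inequality}
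\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a random walk on $\Z^2$ move diagonally, with probabilities determined by its current level. Wszoła proved that the rescaled point at which it first meets a given level has a bell-shaped distribution, which factors into geometric sequences, two-point sequences and one $\amcm$ sequence. We give a short, self-contained proof, with the same bounds on the numbers of factors. The analysis of interlacing zeros and poles is replaced by one inequality for Green functions, proved by induction from a trigonometric identity. Walks with barriers need no separate argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Passage times and passage locations}

Let a Markov chain on $\Z$ move by steps $\pm1$, with probabilities that may vary from site to site. Bondesson \cite{bondesson} showed that the time it takes to reach a given site is, after an affine change of scale, a sum of independent variables: one is a mixture of geometric variables and the others are geometric. By the work of Kwaśnicki and Wszoła \cite{kw1,kw2}, such a distribution is \emph{bell-shaped}: for every $n$, the $n$th difference of its mass function has exactly $n$ sign changes.

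Wszoła \cite{w1} found a planar version of this result. Call a Markov chain $(X_n,Y_n)$ on $\Z^2$ a \emph{diagonal random walk} if its steps are $(\pm1,\pm1)$ and their probabilities are functions of the level $Y_n$ alone. Put $\tau_a=\min\{n\geq0:Y_n=a\}$. Our aim is a simpler proof of the following theorem. The classes of sequences in it are defined in Section~\ref{sec:bell}.

\begin{theorem}[{\cite[Theorem 1.1]{w1}}]\label{thm:main}
Let a diagonal random walk start at $(x,y)$, and let $a\neq y$ be a level with $\pr(\tau_a<\infty)>0$. The mass function of $\frac12(X(\tau_a)-x-|y-a|)$ on the event $\{\tau_a<\infty\}$ is bell-shaped, and it is a convolution of
\begin{itemize}
\item $A$ geometric and $B$ reflected geometric sequences, with $A,B\leq\lfloor\frac12(|y-a|-1)\rfloor$;
\item at most $|y-a|$ reflected two-point sequences;
\item one $\amcm$ sequence.
\end{itemize}
\end{theorem}

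In \cite{w1} the theorem is proved in the normalization $x=a=0<y$. We have written the shift by $x$ and the number of two-point factors so that they are invariant under translations; compare \cite[Remark 1.4]{w2}. The assumption on $\tau_a$ only excludes the zero mass function.

The proof in \cite{w1} follows the zeros and poles of generating functions from level to level. It introduces two classes of rational functions, and proves a closure property for each by counting interlacing zeros and comparing degrees. A further case analysis deals with barriers, that is, levels from which the walk cannot go up. We work instead at one fixed point $z$ of the upper half-plane. If $\ell$ is the projection of $\C$ onto $\R$ along $z-1/z$, we show that the Green function $G$ of each finite strip satisfies
\[
 \ell\bigl(1/G(z^2)\bigr)\geq 1/G(1).
\]
The induction takes a few lines and allows transition probabilities to vanish. Both the geometric factors and the $\amcm$ factor are read off from this inequality.

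Several ingredients are borrowed. The identities of Section~\ref{sec:gf} are those of \cite{w1}, rewritten for Green functions. Keeping the tails of a continued fraction in half-planes is the classical method of the parabola theorems \cite{sw,pw,ww}, and \eqref{eq:square} below is a form of the estimate behind them. The closest argument in spirit is Kwaśnicki's proof of the analogous theorem for diffusions \cite{k2}. It uses the condition $\re(\psi(\xi)/\xi)\geq0$, which defines Rogers functions and is obtained there from the spectral theory of strings. Links between $\amcm$ sequences and Pick or Rogers functions appear in \cite{kw2,kw3,w2}, and Lemma~\ref{lem:amcm} is an elementary rational variant of them. Our contribution is the choice of $\ell$, which makes the half-plane method apply to diagonal walks. The recent sequel \cite{w2} proves a converse of Theorem~\ref{thm:main} and refines the bounds on $A$ and $B$. We recover the refined bounds, but do not discuss the converse.

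\subsection{Organization}

Section~\ref{sec:gf} contains two path decompositions. Section~\ref{sec:bell} explains why the convolution structure implies the bell-shape. The inequality is proved in Section~\ref{sec:rational}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. These sections rely on no result from the papers cited above. Section~\ref{sec:discussion}, which is not needed for the proof, treats the refined bounds and the standard lattice.

\section{Generating functions of paths}\label{sec:gf}

\subsection{Assumptions and notation}

After a translation, and a vertical reflection if necessary, we have $x=a=0$ and $y\geq1$. As in \cite{w1}, let $p_{k,1},p_{k,2},p_{k,3},p_{k,4}$ be the probabilities of the steps NE, NW, SW, SE from level $k$. These steps change $\frac12(X_n+Y_n)$ by $1,0,-1,0$, respectively. We therefore give the moves $k\to k+1$ and $k\to k-1$ the weights
\[
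 u_k(w)=p_{k,1}w+p_{k,2},\qquad d_k(w)=p_{k,3}w^{-1}+p_{k,4},
\]
and we put $c_k=u_kd_{k+1}$. The weight of a path of levels is the product of the weights of its moves. The generating function we are after,
\[
 F(w)=\E\bigl[w^{(X(\tau_0)-y)/2}\ind_{\tau_0<\infty}\bigr],\qquad |w|=1,
\]
is the total weight of the paths from $y$ that end at their first visit to $0$.

Let $m$ be the least $k\geq1$ with $d_k(1)=0$, or $m=\infty$ if there is none. Only paths that stay below $m$ contribute to $F$, so $m>y$. For $0\leq i<k<j\leq m$, the \emph{Green function} $G_k^{i,j}(w)$ is the total weight of the paths from $k$ to $k$ that stay strictly between $i$ and $j$, including the path of length zero. We set $G_k^{i,j}=0$ when $k=i$ or $k=j$.

The number $G_k^{i,j}(1)$ is the expected number of visits to $k$, starting from $k$, before leaving $(i,j)$. It is finite, because after each visit the walk goes straight down to $0$ with probability $d_1(1)\cdots d_k(1)>0$. Thus $G_k^{i,j}$ is a Laurent series with nonnegative summable coefficients, and all our sums over paths converge absolutely for $|w|=1$.

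\subsection{Recurrences}

\begin{lemma}\label{lem:paths}
For $|w|=1$ and $0\leq i<k<j\leq m$,
\begin{align}
 F&=G_y^{0,m}\,\prod_{n=1}^{y-1}G_n^{0,n+1}\,\prod_{n=1}^{y}d_n,\label{eq:factor}\\
 1/G_k^{i,j}&=1-c_{k-1}G_{k-1}^{i,k}-c_kG_{k+1}^{k,j}.\label{eq:rec}
\end{align}
\end{lemma}

\begin{proof}
Cut a path from $y$ to $0$ at its last visits to $y,y-1,\ldots,1$. It consists of a loop at $y$, a move down, a loop at $y-1$ that stays below $y$, a move down, and so on. This gives \eqref{eq:factor}. Next, cut a loop at $k$ of positive length at its first return to $k$. The first piece is an excursion below $k$ or above $k$, so
$G_k^{i,j}=1+(d_kG_{k-1}^{i,k}u_{k-1}+u_kG_{k+1}^{k,j}d_{k+1})G_k^{i,j}$.
This is \eqref{eq:rec}.
\end{proof}

By \eqref{eq:rec} and induction on $j-i$, each $G_k^{i,j}$ with $j<\infty$ extends to a rational function with real coefficients. It has no poles on the unit circle, where it is bounded.

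\section{Bell-shaped sequences}\label{sec:bell}

Sequences are indexed by $\Z$, and the generating function of $h$ is $\sum_kh(k)w^k$. We write $\Delta h(k)=h(k+1)-h(k)$, and $S(h)$ for the number of sign changes of $h$, with zero terms ignored.

\begin{definition}
A nonnegative, nonzero, summable sequence $h$ is
\begin{itemize}
\item \emph{geometric} or \emph{reflected geometric} if its generating function is $1/(1-qw)$ or $1/(1-q/w)$, respectively, with $0<q<1$;
\item \emph{reflected two-point} if its generating function is $1-\beta+\beta/w$, with $0<\beta\leq1$;
\item $\amcm$ if $h(k)$ and $h(-k)$ are both completely monotone on $k\geq0$, where complete monotonicity of $h$ means that $(-1)^n\Delta^nh(k)\geq0$ for all $n,k\geq0$;
\item \emph{bell-shaped} if $S(\Delta^nh)=n$ for every $n\geq1$.
\end{itemize}
\end{definition}

The next lemma belongs to the easy half of \cite[Theorem 1.1]{kw2}; see \cite{k1} for the continuous case. We include the standard argument for completeness.

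\begin{lemma}\label{lem:bell}
The convolution $f$ of an $\amcm$ sequence $g$ with finitely many geometric, reflected geometric and reflected two-point sequences is bell-shaped.
\end{lemma}

\begin{proof}
Let $h\neq0$ be real and summable, let $0<q\leq1$, and put $h_q(k)=h(k)-qh(k-1)$. The sequence $q^{-k}h(k)$ tends to zero at $-\infty$ and has increments $q^{-k}h_q(k)$. So if $h$ alternates in sign at $k_0<\dots<k_N$, and $k_{-1}=-\infty$, then $h_q$ takes the sign of $h(k_i)$ somewhere in each interval $(k_{i-1},k_i]$. For $q=1$ it also takes the sign of $-h(k_N)$ in $(k_N,\infty)$. Hence
\[
 S(h_q)\geq S(h),\qquad S(\Delta h)\geq S(h)+1 .
\]
For $q<1$ the map $h\mapsto h_q$ inverts convolution with a geometric sequence, so this convolution does not increase $S$. By symmetry, neither does the reflected one. Nor does convolution with a reflected two-point sequence, since it samples the piecewise linear interpolant.

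Finally, $\Delta^ng\geq0$ on $(-\infty,-n]$ and $(-1)^n\Delta^ng\geq0$ on $[0,\infty)$, with only $n-1$ integers in between. Therefore $n\leq S(\Delta^nf)\leq S(\Delta^ng)\leq n$.
\end{proof}

\section{Rational functions and half-planes}\label{sec:rational}

\subsection{The inequality}

Fix $z$ with $\im z>0$ and put $\omega=z-1/z$. Then $\im\omega>0$, and we may define
\[
 \ell(\xi)=\frac{\im(\xi/\omega)}{\im(1/\omega)},\qquad \xi\in\C .
\]
This is the $\R$-linear map with $\ell(1)=1$ and $\ell(\omega)=0$. If $|z|=1$, then $\ell=\re$.

\begin{lemma}\label{lem:ell}
If $c(w)=\alpha w+\beta+\gamma/w$ with $\alpha,\beta,\gamma\geq0$, then for every $\xi\neq0$,
\[
 \ell(\xi)\,\ell\bigl(c(z^2)/\xi\bigr)\leq c(1).
\]
\end{lemma}

\begin{proof}
For $v\neq0$, write $v/\omega=re^{i\varphi}$ and $\xi/\omega=se^{i(\varphi+\theta)}$. Then $v^2/(\xi\omega)=(r^2/s)e^{i(\varphi-\theta)}$, and the identity $\sin(\varphi+\theta)\sin(\varphi-\theta)=\sin^2\varphi-\sin^2\theta$ gives
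\begin{equation}\label{eq:square}
 \ell(\xi)\,\ell(v^2/\xi)\leq\ell(v)^2 .
\end{equation}
Since $\ell(\omega)=0$, we have $\ell(z)=\ell(1/z)$. Applying $\ell$ to $z+|z|^2/z=2\re z$ shows that this common value is $2\re z/(1+|z|^2)\in[-1,1]$. So the right-hand side of \eqref{eq:square} is at most $1$ for $v=z,1,1/z$. Add these three inequalities with weights $\alpha,\beta,\gamma$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $G=G_k^{i,j}$, where $0\leq i<k<j\leq m$ and $j<\infty$. Then $G(z^2)$ is finite and nonzero, and
\begin{equation}\label{eq:key}
 \ell\bigl(1/G(z^2)\bigr)\geq1/G(1)>0 .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j-i$. Each of the two terms subtracted in \eqref{eq:rec} has the form $cH$, where $c$ is as in Lemma~\ref{lem:ell} and $H$ is either zero or a Green function of a shorter interval. In the latter case, Lemma~\ref{lem:ell} with $\xi=1/H(z^2)$ and the induction hypothesis yield
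\[
 \ell\bigl(c(z^2)H(z^2)\bigr)\leq c(1)/\ell(\xi)\leq c(1)H(1).
\]
If $H=0$, the two outer expressions vanish; this covers the base case $j-i=2$. So the right-hand side of \eqref{eq:rec} is finite at $w=z^2$, and its image under $\ell$ is at least its value at $w=1$. This is \eqref{eq:key}, which also shows that $1/G(z^2)\neq0$.
\end{proof}

As $\im(1/\omega)<0$, the condition $\ell(\xi)>0$ says that $\im(\omega/\xi)>0$. Thus each $G$ in Lemma~\ref{lem:key} satisfies
\begin{equation}\label{eq:pick}
 \Phi(z)=(z-1/z)\,G(z^2)\ \text{ is finite and }\ \im\Phi(z)>0\quad\text{whenever }\im z>0 .
\end{equation}

\subsection{Poles and coefficients}

\begin{lemma}\label{lem:amcm}
Let $G$ be a real rational function that has no poles on the unit circle and satisfies \eqref{eq:pick}. Then its poles lie in $(0,1)\cup(1,\infty)$, and its Laurent coefficients $g(n)$ on the unit circle form an $\amcm$ sequence.
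\end{lemma}

\begin{proof}
Replacing $G(w)$ by $G(1/w)$ turns $\Phi(z)$ into $\Phi(-1/z)$, so it preserves the hypotheses. Since $z^2$ ranges over $\C\setminus[0,\infty)$, the function $G$ has no poles in this set. Taking $z$ purely imaginary shows that $G>0$ on $(-\infty,0)$.

If $\Phi(z)\sim\rho(z-s)^{-n}$ at a real pole $s$, then $-\rho\sin n\theta\geq0$ for all $\theta\in(0,\pi)$, which forces $n=1$ and $\rho<0$. A pole of $G$ at $0$ would give a pole of $\Phi$ of order at least three. So $G$ is finite at $0$ and, by symmetry, at $\infty$. A pole $t>0$ of $G$ is simple, and if $\rho_t$ is its residue, then the residue of $\Phi$ at $\sqrt t$ is $\rho_t(t-1)/(2t)<0$. Hence
\[
 G(w)=G(\infty)+\sum_t\frac{\rho_t}{w-t},\qquad\text{with $G(\infty)\geq0$, and $\rho_t<0$ for $t>1$.}
\]
On the unit circle, the terms with $t<1$ expand in negative powers of $w$. Therefore
\[
 g(n)=G(\infty)\ind_{n=0}+\sum_{t>1}|\rho_t|\,t^{-n-1}\qquad(n\geq0),
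\]
which is completely monotone. By symmetry, so is $g(-n)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We identify the three factors in \eqref{eq:factor} in turn.

\textit{Step 1.} By Lemmas~\ref{lem:key} and~\ref{lem:amcm}, the coefficients of $G_y^{0,j}$ form an $\amcm$ sequence for every finite $j$ with $y<j\leq m$. If $m=\infty$, they increase to the summable coefficients of $G_y^{0,\infty}$ as $j\to\infty$, and complete monotonicity passes to termwise limits. So $G_y^{0,m}$ generates an $\amcm$ sequence.

\textit{Step 2.} Put $D_k=\prod_{n=1}^k1/G_n^{0,n+1}$. Then $D_0=D_1=1$, and \eqref{eq:rec} with $i=0$ and $j=k+1$ gives
\begin{equation}\label{eq:D}
 D_k=D_{k-1}-c_{k-1}D_{k-2}\qquad(k\geq2).
\end{equation}
So $D_k$ is a Laurent polynomial with exponents between $-\lfloor k/2\rfloor$ and $\lfloor k/2\rfloor$. Each of its zeros is a pole of some $G_n^{0,n+1}$, and so lies in $(0,1)\cup(1,\infty)$ by Lemma~\ref{lem:amcm}. Consequently,
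\[
 D_{y-1}(w)=\lambda w^\nu\prod_{i=1}^A(1-q_iw)\prod_{i=1}^B(1-r_i/w)
\]
with $q_i,r_i\in(0,1)$ and $\nu\in\Z$, and $\lambda>0$ because $D_{y-1}(1)>0$. Here $\nu$ is the winding number of $D_{y-1}$ about $0$ along the unit circle. Every factor $1/G_n^{0,n+1}$ has positive real part on that circle, by \eqref{eq:key} with $|z|=1$, so $\nu=0$. Thus $A$ and $-B$ are the extreme exponents of $D_{y-1}$, and $A,B\leq\lfloor(y-1)/2\rfloor$. The middle factor $1/D_{y-1}$ of \eqref{eq:factor} generates, up to a positive constant, a convolution of $A$ geometric and $B$ reflected geometric sequences.

\textit{Step 3.} For $1\leq n\leq y$, the function $d_n/d_n(1)$ either equals $1$ or generates a reflected two-point sequence. After absorbing all positive constants into the $\amcm$ factor, \eqref{eq:factor} is the required convolution. It is bell-shaped by Lemma~\ref{lem:bell}.
\end{proof}

\section{Discussion and an example}\label{sec:discussion}

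\subsection{Refined bounds}

The coefficients of $w$ and $w^{-1}$ in $c_{k-1}$ are $p_{k-1,1}p_{k,4}$ and $p_{k-1,2}p_{k,3}$. Induction in \eqref{eq:D} therefore also gives
\[
 A\leq\sum_{k=2}^{y-1}\ind_{p_{k,4}>0},\qquad B\leq\sum_{k=2}^{y-1}\ind_{p_{k,3}>0}.
\]
These are the additional bounds of \cite[Theorem 1.2]{w2}.

\subsection{Other lattices}

Honeycomb walks are treated in \cite{w1} as diagonal walks with some steps forbidden, and so they are covered by Theorem~\ref{thm:main}.

Now let the steps be $(\pm1,0)$ and $(0,\pm1)$, with probabilities determined by the level. Keep $x=a=0<y$ and $\pr(\tau_0<\infty)>0$, and let the exponent of $w$ record the change of $X_n$. Then $u_k$ and $d_k$ are constants, and there is a new move $k\to k$, whose weight $e_k$ is a nonnegative combination of $w$ and $1/w$. Formula \eqref{eq:factor} is unchanged, while \eqref{eq:rec} gains the term $-e_k$. Lemma~\ref{lem:ell} with $\xi=1$ gives $\ell(e_k(z^2))\leq e_k(1)$, so Lemma~\ref{lem:key} remains valid. In Section~\ref{sec:proof} we now have $D_1=1-e_1$ and $D_k=(1-e_k)D_{k-1}-c_{k-1}D_{k-2}$, so the exponents of $D_k$ lie between $-k$ and $k$. It follows that the mass function of $X(\tau_0)$ is bell-shaped, and that it is the convolution of an $\amcm$ sequence with $A\leq y-1$ geometric and $B\leq y-1$ reflected geometric sequences.

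Theorem 1.2 of the arXiv version of \cite{w1} states this with $A,B\leq\lfloor y/2\rfloor$. The following example shows that for these walks $y-1$ cannot be lowered, so that bound has to be corrected when $y\geq3$.

\begin{example}[Simple random walk]
If all four steps have probability $\frac14$, then $F=\sigma^y$ on the unit circle, where $\sigma+1/\sigma=4-w-1/w$ and $|\sigma|\leq1$; see \cite[Example 1.10]{kw2}. The root $\sigma$ is holomorphic in $\C\setminus[0,\infty)$, and the resulting extension of $F$ satisfies $F(-t)\sim t^{-y}$ as $t\to\infty$.

Suppose that $F$ generates a convolution of an $\amcm$ sequence $g$ with $A$ geometric and $B$ reflected geometric sequences. By Hausdorff's moment theorem, $g(\pm n)=\int s^n\mu_\pm(ds)$ for $n\geq0$, where $\mu_\pm$ are measures on $[0,1)$ of mass $g(0)>0$. In particular $g(-1)<g(0)$. The generating function $G$ of $g$ extends holomorphically to $\C\setminus[0,\infty)$, and for $t>0$,
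\[
 G(-t)=\int\frac{\mu_+(ds)}{1+st}-\int\frac{s\,\mu_-(ds)}{s+t}\geq\frac{g(0)}{1+t}-\frac{g(-1)}{t}.
\]
By analytic continuation the factorization of $F$ holds on the negative half-line, so $\liminf_{t\to\infty}t^{A+1}F(-t)>0$. Hence $A\geq y-1$, and by symmetry $B\geq y-1$.
\end{example}

\end{document}
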